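\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{The power of 2-query locally random reductions\\ over constant alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $2$-query locally random reduction decides a language by evaluating two arbitrary target functions, each at a point whose distribution depends only on the length of the input. Fortnow and Szegedy (1992) proved that if the targets are Boolean, then the language lies in $\NP/\poly\cap\coNP/\poly$. For three-valued targets the best known bound was $\PSPACE/\poly$, due to Pavan and Vinodchandran (2008).

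We determine all constant alphabet sizes for which the theorem of Fortnow and Szegedy holds relative to every oracle. Let the targets take $a\ge2$ and $b\ge2$ values. If $(a-2)(b-2)\le1$, and in particular for three-valued targets, the language lies in $\NP/\poly\cap\coNP/\poly$. In every other case there is an oracle relative to which the language need not even lie in $\PH/\poly$. The same separation holds for Boolean targets if the reduction may err with any positive constant probability. The separations follow from a lower bound for constant-depth circuits that try to detect a planted solution of a binary constraint system on a graph of large girth.
\end{abstract}

\section{Introduction}

This paper is about reductions whose individual queries reveal nothing about the input. A \textsf{locally random reduction} for a language $L$ is a polynomial-time procedure which, given $x$, evaluates some \textsf{target functions} at a few random points and computes $L(x)$ from the answers. The points may be correlated, but the distribution of each one must depend only on $|x|$. The target functions can be arbitrarily hard to compute.

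Such reductions grew out of the work of Beaver and Feigenbaum \cite{BF90} on instance hiding and of Lipton \cite{Lip91} on the average-case hardness of the permanent; see also \cite{BFKR97}. The basic question is which languages can be handled with few queries. With $n+1$ queries on inputs of length $n$, every language can \cite{BF90}. With one query, Abadi, Feigenbaum and Kilian \cite{AFK89} showed that no $\NP$-hard language can, unless the polynomial hierarchy collapses.

The case of two queries is much less understood. It is the computational counterpart of $2$-server private information retrieval \cite{CGKS98} and of $2$-query locally decodable codes \cite{KT00}, where the length of the answers matters a great deal \cite{KdW04,DG16}. In those settings, however, one decoder has to work for every database. A reduction has to work for only one language, and so the goal is to turn the reduction into an algorithm for that language. Two-query instance hiding for $\NP$ has also come up recently in the study of computationally bounded simultaneous messages \cite{BDF+23}.

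In a lecture in 1990, Yao showed that a language with a $2$-query locally random reduction to Boolean targets is in $\PSPACE/\poly$ (see \cite{FS92,PV08}). Fortnow and Szegedy \cite{FS92} improved this to $\NP/\poly\cap\coNP/\poly$, which rules out such reductions for $\NP$-hard languages unless the polynomial hierarchy collapses. This left open what happens when the answers come from a larger alphabet. Pavan and Vinodchandran \cite{PV08} treated targets with three values, but they obtained only the bound $\PSPACE/\poly$, which says nothing about $\NP$-complete languages. We prove the stronger bound for three values, and we show that no relativizing proof can go further.

\begin{theorem}[Informal]\label{thm:upper}
Suppose $L$ has a $2$-query locally random reduction to targets with $a$ and $b$ values, where $a,b\ge2$ are constants and $(a-2)(b-2)\le1$. Then $L\in\NP/\poly\cap\coNP/\poly$.
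\end{theorem}

\begin{theorem}[Informal]\label{thm:oracle}
If $a,b\ge2$ and $(a-2)(b-2)\ge2$, then relative to some oracle there is a language outside $\PH/\poly$ with a $2$-query locally random reduction to targets with $a$ and $b$ values. The same holds for $a=b=2$ if the reduction may err with probability $\eta$, for any constant $\eta>0$.
\end{theorem}

\subsection{Discussion of Main Results}

Theorem~\ref{thm:upper} covers two cases: both targets have three values, or one is Boolean and the other has any constant number of values. By Yap's theorem \cite{Yap83}, no $\NP$-hard language has a reduction of either kind unless the polynomial hierarchy collapses to its third level.

The proof of Theorem~\ref{thm:upper} relativizes, so the two theorems are complementary. The dividing line has a simple meaning. The inequality $(a-2)(b-2)\ge2$ is the same as $ab\ge2(a+b-1)$, and it says that the complete bipartite graph $K_{a,b}$ has room for two edge-disjoint spanning trees. The first such pair is $(3,4)$. In particular, answers of two bits are already on the far side of the line.

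We stress that Theorem~\ref{thm:oracle} is an oracle result. In the unrelativized world, we do not know whether a reduction with two-bit answers places a language in $\NP/\poly$.

The circuit lower bound behind Theorem~\ref{thm:oracle} may be of separate interest. In the Boolean case it concerns a random assignment of bits to the vertices of a graph of large girth. Label each edge with the sum of the bits at its ends, and flip each label with a small constant probability. We show that constant-depth circuits cannot tell these labels from uniform ones, although the degree of the graph is enormous (Proposition~\ref{prop:fool}). The closest earlier result we know is that of Moitra, Mossel and Sandon \cite{MMS20}, who showed that such circuits cannot guess the root of a two-label broadcast tree from its leaves.

\subsection{Proof Overview}

We view the reduction as a bipartite graph whose vertices are the possible queries. An input $x$ and a random string $r$ give an edge. This edge carries an $a\times b$ table of zeros and ones, and the entry selected by the two true answers is $L(x)$. Thus a hypothesis ``$L(x)=c$'' puts a constraint on every edge that belongs to $x$.

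\paragraph{The upper bound.}
As in \cite{FS92}, the advice contains a few inputs together with their answers, and we use them to make deductions about the targets. We deduce facts of two kinds. The first is that a vertex does not take a certain value. The second is that a statement about one vertex is equivalent to a statement about another. We measure progress by the average number of excluded values and by the average logarithm of the number of statements known to be equivalent to a given one. We add inputs to the advice greedily, until no true hypothesis makes noticeable progress. Greedy multiplicative growth of a set of deduced values is also the method of Bhattacharyya, Gopi and Tal \cite{BGT17} for zero-error locally correctable codes.

We do not try to derive a contradiction from a false hypothesis. Instead we show that on every edge, at least one of the two hypotheses makes progress. Otherwise the zeros and the ones of some subtable would both form connected spanning graphs, and the table is too small for that. Since the true hypothesis makes little progress on average, the false one must make a lot. Progress is witnessed by the existence of many short deductions, so it can be certified by the lower bound protocol of Goldwasser and Sipser \cite{GS86}. The idea of checking a prover against an average supplied as advice comes from \cite{FF93,BT06}.

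\paragraph{The separation.}
We split $K_{3,4}$ into two Hamiltonian paths, choose the language and the targets at random, and let the oracle give a randomly relabeled table for each edge. We must show that constant-depth circuits cannot distinguish these planted tables from uniform ones.

To do so, we move continuously from the planted distribution to the uniform one. The derivative of the acceptance probability is a sum over the edges. The term of an edge $e$ is the correlation between the hidden values at its ends and an event which implies that $e$ is pivotal. Small circuits have few pivotal edges \cite{LMN93,Bop97}. This alone bounds the derivative, as in the work of Gamarnik, Mossel and Zadik on sharp thresholds \cite{GMZ23}, but the bound is much larger than $1$. We gain a further factor from the girth. Around an end of $e$ the instance is a broadcast tree, and an event computed in constant depth says almost nothing about its root. Like \cite{MMS20}, we prove this by treating the broadcast process as a sequence of random projections. We need a version with multiplicative error, since each edge is pivotal only rarely. It must also allow unbounded degrees and transitions of probability zero.

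\section{Two-query locally random reductions}

We write $[a]=\{0,\dots,a-1\}$ and identify a language with its characteristic function. The function $\log$ has base $2$.

\begin{definition}\label{def:lrr}
A language $L$ has an \emph{$(a,b)$-reduction} if there are functions $g_1:\bits^*\to[a]$ and $g_2:\bits^*\to[b]$, a polynomial $\rho$, polynomial-time functions $\sigma_1,\sigma_2$, and a polynomial-time predicate $\varphi$ with the following properties.
\begin{enumerate}
\item For every $x$ and every $r\in\bits^{\rho(|x|)}$,
\[
L(x)=\varphi\big(x,r,g_1(\sigma_1(x,r)),g_2(\sigma_2(x,r))\big).
\]
\item For $s=1,2$ and uniformly random $r$, the distribution of $\sigma_s(x,r)$ depends only on $|x|$.
\end{enumerate}
In a reduction \emph{with error $\eta$}, the equation in (1) need only hold, for each $x$, for a $1-\eta$ fraction of the strings $r$. In a reduction \emph{relative to an oracle $O$}, the algorithms for $\sigma_1,\sigma_2$ and $\varphi$ may query $O$.
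\end{definition}

The queries need not be uniform, and $\sigma_1,\sigma_2$ need not be invertible. Reductions to a single target are the case $g_1=g_2$. Conversely, two targets can be merged into one by tagging the queries.

Fix an input length $n$. A \emph{vertex} is a pair $w=(s,y)$, where $s\in\{1,2\}$ and $y$ is a string no longer than the running time of $\sigma_s$. We put $g(w)=g_s(y)$, and we write $\Sigma_w$ for the alphabet of $w$, which is $[a]$ if $s=1$ and $[b]$ if $s=2$. An \emph{edge} is a pair $(x,r)$ with $|x|=n$. Its \emph{ends} are $u=(1,\sigma_1(x,r))$ and $v=(2,\sigma_2(x,r))$. A \emph{cell} of this edge is a pair $(i,j)\in[a]\times[b]$, and the \emph{value} of the cell is $\varphi(x,r,i,j)$. Part (1) of the definition says that the \emph{true cell} $(g(u),g(v))$ has value $L(x)$.

\section{Proof of upper bound}

\subsection{An approximate counting lemma}

We use the set lower bound protocol of Goldwasser and Sipser, in the version with a small gap (see \cite{BT06}). Reducing its error by repetition and then fixing the coins gives the following standard statement, which also holds relative to any oracle.

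\begin{lemma}[\cite{GS86}]\label{lem:gs}
Let $0<\gamma<1$, and let $(B_y)$ be a family of sets such that the relation $z\in B_y$ has a nondeterministic circuit of size $s$. Then there is a nondeterministic circuit of size $\poly(s,1/\gamma)$ which, given $y$ and an integer $1\le N\le2^s$ in binary, accepts if $|B_y|\ge N$ and rejects if $|B_y|\le(1-\gamma)N$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}

Here is the formal version of Theorem~\ref{thm:upper}.

\begin{theorem}
Let $a,b\ge2$ be constants with $(a-2)(b-2)\le1$. If $L$ has an $(a,b)$-reduction, then $L\in\NP/\poly\cap\coNP/\poly$. This holds relative to every oracle.
\end{theorem}

\begin{proof}
Fix $n$. We will build a nondeterministic circuit of size $\poly(n)$ which accepts $(x,c)\in\bits^n\times\bits$ exactly when $c\ne L(x)$. Setting $c=0$ and $c=1$ then gives the two inclusions. All implied constants depend only on the reduction. We use $\sigma_1,\sigma_2,\varphi$ only as subroutines, so the proof relativizes.

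A \emph{list system} $\Lambda$ assigns to each vertex $w$ a set $\Lambda(w)\subseteq\Sigma_w$ that contains $g(w)$. Its \emph{cost} is the least size of a nondeterministic circuit for the relation $i\notin\Lambda(w)$. Its \emph{weight} is
\[
W(\Lambda)=\E_r\big[\,|\Lambda(u)|+|\Lambda(v)|\,\big],
\]
where $u,v$ are the ends of $(x,r)$. By part (2) of Definition~\ref{def:lrr}, the weight does not depend on $x$. We first describe two constructions for a given list system $\Lambda$.

\medskip\noindent\textbf{Equivalences.}
A \emph{literal at $w$} is a pair $(w,S)$ with $S\subseteq\Sigma_w$. It is \emph{true} if $g(w)\in S$. We say that $(u,S)$ and $(v,S')$ are \emph{linked by $(x,c)$}, in either order, if some edge $(x,r)$ has ends $u,v$, and every cell $(i,j)\in\Lambda(u)\times\Lambda(v)$ of this edge with value $c$ satisfies
\begin{equation}\label{eq:equiv}
i\in S\iff j\in S'.
\end{equation}
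Let $B$ assign to each literal $\ell$ a set $B(\ell)$ of literals that contains $\ell$. Define
\[
B^{x,c}(\ell)=B(\ell)\ \cup\bigcup_{\ell'\text{ linked to }\ell\text{ by }(x,c)}B(\ell'),
\qquad
\Phi(B)=\E_r\Big[\sum_{\ell\text{ at }u\text{ or }v}\log|B(\ell)|\Big].
\]
Like the weight, $\Phi(B)$ does not depend on the input $x$ used to sample $u$ and $v$. There are $2^{\poly(n)}$ literals, so $0\le\Phi(B)\le\poly(n)$.

Start with $B(\ell)=\{\ell\}$. While some $x$ satisfies $\Phi(B^{x,L(x)})\ge\Phi(B)+1/8$, replace $B$ by $B^{x,L(x)}$. This stops after $\poly(n)$ steps. From now on $B$ denotes the result, so that
\begin{equation}\label{eq:satB}
\Phi(B^{x,L(x)})-\Phi(B)<\tfrac18\qquad\text{for every }x.
\end{equation}

\medskip\noindent\textbf{Exclusions.}
Call a cell $(i,j)$ of an edge with ends $u,v$ \emph{admissible} if it lies in $\Lambda(u)\times\Lambda(v)$ and satisfies \eqref{eq:equiv} for all $S,S'$ with $B(u,S)\cap B(v,S')\ne\emptyset$. Let $\Lambda^{x,c}(w)$ be the set of those $i\in\Lambda(w)$ such that every edge $(x,r)$ with end $w$ has an admissible cell of value $c$ whose coordinate at $w$ is $i$.

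\begin{claim}\label{claim:cost}
For every $x$, $\Lambda^{x,L(x)}$ is a list system. If $\Lambda$ has cost $s$, then the relations $\ell'\in B^{x,c}(\ell)$ and $i\notin\Lambda^{x,c}(w)$, with $x$ and $c$ as part of the input, have nondeterministic circuits of size $\poly(n,s)$.
\end{claim}

\begin{proof}
Applying \eqref{eq:equiv} to the true cell shows that literals linked by $(x,L(x))$ have the same truth value. By induction, all members of $B(\ell)$ have the same truth value as $\ell$. Hence the true cell of every edge is admissible, and so $g(w)\in\Lambda^{x,L(x)}(w)$.

To certify a link, we give $r$, and for every cell $(i,j)$ of value $c$ that violates \eqref{eq:equiv} we give a certificate that $i\notin\Lambda(u)$ or $j\notin\Lambda(v)$. Let $x_1,\dots,x_t$ be the inputs used in the construction of $B$. We hard-wire them together with their values under $L$. Then $\ell'\in B(\ell)$ if and only if there is a sequence $\ell=\ell_t,\ell_{t-1},\dots,\ell_0=\ell'$ in which each $\ell_h$ is equal to $\ell_{h-1}$ or linked to it by $(x_h,L(x_h))$. For $B^{x,c}$ we allow one more step.

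To certify that a cell is not admissible, we either exclude one of its coordinates from $\Lambda$, or give sets $S,S'$ that violate \eqref{eq:equiv} and a certified common member of $B(u,S)$ and $B(v,S')$. Finally, to certify $i\notin\Lambda^{x,c}(w)$, we either certify $i\notin\Lambda(w)$, or give $r$ and certify that each of the constantly many relevant cells is not admissible.
\end{proof}

We now choose $\Lambda$. Start with $\Lambda(w)=\Sigma_w$. While some $x$ satisfies $W(\Lambda^{x,L(x)})\le W(\Lambda)-1/8$, replace $\Lambda$ by $\Lambda^{x,L(x)}$ and construct $B$ afresh. There are at most $8(a+b)$ replacements. This is a constant, so by Claim~\ref{claim:cost} the final $\Lambda$ has cost $\poly(n)$. It satisfies
\begin{equation}\label{eq:satL}
W(\Lambda)-W(\Lambda^{x,L(x)})<\tfrac18\qquad\text{for every }x.
\end{equation}
For this $\Lambda$ and its $B$, define the \emph{progress} of $c$ on an edge $(x,r)$ with ends $u,v$ by
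\[
\Delta(x,c,r)=\sum_{\ell\text{ at }u\text{ or }v}\log\frac{|B^{x,c}(\ell)|}{|B(\ell)|}+\sum_{w\in\{u,v\}}\big(|\Lambda(w)|-|\Lambda^{x,c}(w)|\big).
\]
Every term in this sum is nonnegative. The next claim is the only place where the assumption $(a-2)(b-2)\le1$ is used. We prove it in Section~\ref{sec:progress}.

\begin{claim}\label{claim:progress}
For every edge $(x,r)$ there is $c\in\bits$ with $\Delta(x,c,r)\ge1$.
\end{claim}

By \eqref{eq:satB} and \eqref{eq:satL}, we have $\E_r\Delta(x,c,r)<1/4$ when $c=L(x)$. By Claim~\ref{claim:progress}, it follows that $\E_r\Delta(x,c,r)>3/4$ when $c\ne L(x)$. It remains to certify that the second case holds. Put $\beta=\Phi(B)-W(\Lambda)$ and
\[
\Psi(x,c,r)=\sum_{\ell\text{ at }u\text{ or }v}\log|B^{x,c}(\ell)|-|\Lambda^{x,c}(u)|-|\Lambda^{x,c}(v)|,
\]
so that $\E_r\Psi=\beta+\E_r\Delta$. Since $|\Psi|\le\poly(n)$, Hoeffding's inequality and a union bound give a multiset $R$ of $\poly(n)$ strings such that, for all $(x,c)$, the average of $\Psi$ over $r\in R$ is within $1/16$ of $\E_r\Psi$. We hard-wire $R$. Fix a constant $\gamma>0$ with $(2^a+2^b)\log\frac1{1-\gamma}\le\frac1{16}$.

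On input $(x,c)$, the circuit does the following for each $r\in R$. For each literal $\ell$ at $u$ or $v$, it guesses the number $|B^{x,c}(\ell)|$ and checks the guess using Lemma~\ref{lem:gs}. It also guesses the sets $\Lambda^{x,c}(u)$ and $\Lambda^{x,c}(v)$, and checks a certificate for each omitted value. It accepts if all checks pass and the average of $\Psi$ over $R$, computed from the guesses, is at least $\beta+1/2$. After exponentiating and clearing denominators, this last test compares an integer of polynomial length with a hard-wired integer.

If $c\ne L(x)$, the correct guesses pass the checks and give an average above $\beta+\frac34-\frac1{16}$, so the circuit accepts. Guesses that pass the checks overestimate $\Psi$ by at most $1/16$. So if $c=L(x)$, they give an average below $\beta+\frac14+\frac1{16}+\frac1{16}$, and the circuit rejects.
\end{proof}

\subsection{Proof of Claim~\ref{claim:progress}}\label{sec:progress}

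\begin{proof}
Let $u,v$ be the ends of $(x,r)$, and suppose that $\Delta(x,c,r)<1$ for both values of $c$. For each $c$, let $G_c$ be the bipartite graph with sides $\Lambda(u)$ and $\Lambda(v)$ in which $i$ and $j$ are adjacent when the cell $(i,j)$ has value $c$. We will show that both graphs are connected.

Consider a connected component of $G_c$, with sides $S$ and $S'$. The literals $\ell=(u,S)$ and $\ell'=(v,S')$ are linked by $(x,c)$, so both $B^{x,c}(\ell)$ and $B^{x,c}(\ell')$ contain $B(\ell)\cup B(\ell')$. If $B(\ell)$ and $B(\ell')$ were disjoint, we would have
\[
\Delta(x,c,r)\ge\log\frac{(|B(\ell)|+|B(\ell')|)^2}{|B(\ell)|\,|B(\ell')|}\ge2.
\]
So these sets intersect, and every admissible cell satisfies \eqref{eq:equiv} for $S,S'$. In other words, the two coordinates of an admissible cell lie in the same component of $G_c$, whatever the value of the cell.

Next, no list shrinks at $u$ or $v$, since that would contribute at least $1$ to the progress. So every element of $\Lambda(u)$ and of $\Lambda(v)$ belongs to an admissible cell of value $0$ and to an admissible cell of value $1$. Its component in $G_c$ therefore contains two elements of the opposite side. Hence every component of $G_c$ has at least two elements on each side. Our assumption gives $\min(a,b)\le3$, so there is only one component.

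Let $p=|\Lambda(u)|$ and $q=|\Lambda(v)|$, so that $2\le p\le a$ and $2\le q\le b$. The graphs $G_0$ and $G_1$ are edge-disjoint and connected, which gives $pq\ge2(p+q-1)$. Thus
\[
2\le(p-2)(q-2)\le(a-2)(b-2),
\]
a contradiction.
\end{proof}

\section{Proof of oracle separation}

Throughout this section, $a,b\in\{2,3,4\}$ unless stated otherwise. We consider \emph{circuits} whose variables range over finite sets. They have AND and OR gates of unbounded fan-in and free negations, and each input gate is an arbitrary Boolean function of one variable. Size and depth count only the AND and OR gates. A \emph{decision tree} queries a variable and branches on its value.

\subsection{The planted distribution}

We need the following graphs, which are constructed in Appendix~\ref{app:girth}.

\begin{lemma}\label{lem:girth}
There is a polynomial $m=m(n)$ with $n\le m=O(n^3)$, and for each $n\ge1$ and $x\in\bits^n$ a permutation $\mu_x$ of $\bits^m$, with the following properties. The map $(x,r)\mapsto\mu_x(r)$ is computable in polynomial time. Let $G_n$ be the bipartite graph on two copies of $\bits^m$ which has, for every $x$ and $r$, an edge $(x,r)$ from $r$ on the left to $\mu_x(r)$ on the right. Then $G_n$ has no parallel edges and no cycle of length at most $2n^2$.
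\end{lemma}

Write $E$ for the edge set of $G_n$, so that $|E|=2^{O(n^3)}$. Left vertices have alphabet $[a]$ and right vertices have alphabet $[b]$. Let $\Pi$ be the set of pairs $(\alpha,\beta)$ of permutations of $[a]$ and of $[b]$. Note that $|\Pi|\le144$ in the two cases we will use, $(a,b)=(3,4)$ and $(a,b)=(2,2)$. We assume from now on that $(a,b)$ is one of these.

A \emph{coupling} is a probability distribution on $[a]\times[b]$ with uniform marginals. It is \emph{connected} if its support is a connected spanning subgraph of $K_{a,b}$. Fix two connected couplings $P_0$ and $P_1$.

Given $f:\bits^n\to\bits$, put $P_e=P_{f(x)}$ for each edge $e=(x,r)$. The distribution $\cD_f$ on $\Pi^E$ is defined as follows. Choose a uniformly random value $g(w)$ for each vertex $w$, independently. Then, independently for each edge $e$ with left end $u$ and right end $v$, choose $z_e\in\Pi$ with
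\begin{equation}\label{eq:plant}
\Pr\big[z_e=(\alpha,\beta)\mid g\big]=\frac{ab}{|\Pi|}\,P_e\big(\alpha(g(u)),\beta(g(v))\big).
\end{equation}
Thus, given $g$, the pair $(\alpha(g(u)),\beta(g(v)))$ has distribution $P_e$. Let $\cU$ be the uniform distribution on $\Pi^E$.

\begin{proposition}\label{prop:fool}
Fix $P_0,P_1$ and $d\ge1$. Let $n$ be sufficiently large, and put $T=2^n$. Then for every $f$ and every circuit $C$ on $\Pi^E$ of depth at most $d$ and size at most $2^T$,
\[
\Pr_{z\sim\cD_f}[C(z)=1]\le2\Pr_{z\sim\cU}[C(z)=1]+2^{-T}.
\]
\end{proposition}

The proof, given in Section~\ref{sec:fool}, bounds the absolute value of a derivative. It therefore gives the reverse comparison too, and the factor $2$ can be replaced by any constant greater than $1$. We need only the form stated.

\subsection{Proof of Theorem~\ref{thm:oracle}}

Here is the formal version of Theorem~\ref{thm:oracle}. If $a',b'\ge2$ and $(a'-2)(b'-2)\ge2$, then one of $a',b'$ is at least $4$ and the other is at least $3$. So the case $(3,4)$ implies all the others.

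\begin{theorem}
There are an oracle $O$ and a language $L\notin\PH^O/\poly$ that has a $(3,4)$-reduction relative to $O$. For every constant $0<\eta<1/2$, there are an oracle $O$ and a language $L\notin\PH^O/\poly$ that has a $(2,2)$-reduction with error $\eta$ relative to $O$.
\end{theorem}

\begin{proof}
For the first statement, take
\[
P_0=\frac1{12}\begin{pmatrix}0&0&3&1\\2&0&0&2\\1&3&0&0\end{pmatrix},
\qquad
P_1=\frac1{12}\begin{pmatrix}3&1&0&0\\0&2&2&0\\0&0&1&3\end{pmatrix}.
\]
These are couplings, and their supports are complementary Hamiltonian paths of $K_{3,4}$. Let $Q(i,j)=c$ when $P_c(i,j)>0$. For the second statement, let $Q(i,j)=i\oplus j$, and let $P_c(i,j)$ be $1/2-\eta/4$ if $Q(i,j)=c$ and $\eta/4$ otherwise.

Independently for each $n\ge1$, choose a uniformly random $f_n:\bits^n\to\bits$, and then choose $g$ and $z$ as in the definition of $\cD_{f_n}$. Let $L$ agree with $f_n$ on inputs of length $n$. Let $O$ be the set of all tuples $\langle x,r,\tau\rangle$ with $z_{(x,r)}=\tau$. The targets are given by $g$, with each vertex tagged by its side and by $n$.

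On input $x$ and random string $r$, the reduction queries the two ends $u,v$ of the edge $(x,r)$. Each of them is uniform on its side of $G_n$. It reads $z_{(x,r)}=(\alpha,\beta)$ from $O$ and outputs $Q(\alpha(g(u)),\beta(g(v)))$. In the first case the output is always $f_n(x)$. In the second case, each edge gives the wrong output independently with probability $\eta/2$. By Hoeffding's inequality, the probability that some $x$ of length $n$ has error above $\eta$ is at most $2^n\exp(-\eta^22^m/2)$. This is summable, so almost surely only finitely many lengths are bad, and we hard-wire the answers for those lengths.

We now show that $L\notin\PH^O/\poly$ almost surely. Fix a polynomial-time oracle machine with a constant number of alternations, and a polynomial bound on its advice. Fix $n$, an advice string, and the parts of $O$ that belong to other lengths. By the standard translation \cite{FSS84}, the output on each $x\in\bits^n$ is computed from $z$ by a circuit of constant depth and size $2^{\poly(n)}$. For each $f:\bits^n\to\bits$, let $C_f$ be the circuit that checks that the output is $f(x)$ for all $x$. It also has constant depth and size $2^{\poly(n)}$. Every $z$ satisfies exactly one of the $2^T$ circuits $C_f$. So for large $n$, Proposition~\ref{prop:fool} bounds the probability that the machine is correct on all inputs of length $n$ by
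\[
\E_f\Pr_{z\sim\cD_f}[C_f(z)=1]\le2\,\E_f\Pr_{z\sim\cU}[C_f(z)=1]+2^{-T}=3\cdot2^{-T}.
\]
A union bound over the $2^{\poly(n)}$ advice strings shows that the probability that some advice works at length $n$ tends to $0$. Hence the machine decides $L$ with probability $0$. There are only countably many machines and advice bounds, and the theorem follows.
\end{proof}

\subsection{Three lemmas on constant-depth circuits}

Our main tool is a switching lemma \cite{Has86} for random projections, in the spirit of \cite{HRST17,MMS20}. It allows arbitrary correlations inside a block.

\begin{definition}
Let a set of \emph{old} variables be partitioned into blocks $J_i$, and let each block have a \emph{new} variable $y_i$ that ranges over a set $A_i$ of size at most $4$. A \emph{random projection} $\omega$ consists of independent random maps $\omega_i$ from $A_i$ to the assignments of $J_i$. An old variable $j\in J_i$ is \emph{live} if its value in $\omega_i(t)$ is not the same for all $t\in A_i$. The projection is \emph{$p$-sparse} if
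\[
\Pr[\,j\text{ is live}\mid\omega_i(t)\,]\le p\qquad\text{for all }i,\ j\in J_i\text{ and }t\in A_i.
\]
\end{definition}

\begin{lemma}\label{lem:switch}
Let $C$ be a circuit of depth at most $d$ and size at most $s$, and let $k\ge1$ be an integer. Let $\omega^1,\dots,\omega^d$ be independent $\frac1{64k}$-sparse projections, where the new variables of each are the old variables of the next. With probability at least $1-s2^{-k}$, the function $C\circ\omega^1\circ\dots\circ\omega^d$ has a decision tree of depth at most $k$.
\end{lemma}

The proof is in Appendix~\ref{app:switch}. We draw two consequences. The first is a form of the sensitivity bound of \cite{LMN93,Bop97} that scales with the acceptance probability. Call a variable $e$ \emph{pivotal} at $z$ if the value of $C$ can be changed by changing $z_e$ alone. This event does not depend on $z_e$.

\begin{lemma}[Few pivotal variables]\label{lem:pivot}
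Let $(z_e)_{e\in E}$ be independent, and suppose that each $z_e$ takes each value in its range with probability at least $\delta$. If $C$ has depth at most $d$ and size at most $s$, where $d\ge1$, then for every integer $k\ge1$,
\[
\sum_{e\in E}\Pr[e\text{ is pivotal}]\le\frac2\delta\,(64k)^d\Big(k\Pr[C(z)=1]+|E|\,s2^{-k}\Big).
\]
\end{lemma}

\begin{proof}
Put $p=1/(64k)$. We use $d$ projections in which every block is a single variable and every new variable is a bit. In each projection, each block is declared \emph{open} independently with probability $p$. In the first projection, $\omega^1_e(0)$ and $\omega^1_e(1)$ are two independent samples of $z_e$ if the block is open, and the same sample otherwise. In the later projections, the map of an open block is a random bijection of $\bits$, and the map of any other block is a random constant. In all cases the image of a fixed bit is independent of whether the block is open, so the projections are $p$-sparse.

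Let $\omega$ be their composition, and let $y$ be a uniform bit string. Then $\omega(y)$ is distributed as $z$. With probability $p^d$, the variable $e$ is open in all $d$ projections, and then flipping $y_e$ replaces the $e$-th coordinate of $\omega(y)$ by an independent sample. Otherwise flipping $y_e$ has no effect. Let $y^{\oplus e}$ denote $y$ with this bit flipped, and let $q_e$ be the probability that $C(z)=1$ given all coordinates other than $z_e$. If $e$ is pivotal, then $\delta\le q_e\le1-\delta$. Therefore
\[
\Pr\big[C(\omega(y))=1,\ C(\omega(y^{\oplus e}))=0\big]=p^d\,\E[q_e(1-q_e)]\ge p^d\,\frac\delta2\,\Pr[e\text{ is pivotal}].
\]
If $C\circ\omega$ has a decision tree of depth $k$, then at any $y$ at most $k$ flips change its value. By Lemma~\ref{lem:switch}, the sum of the left side over $e$ is at most $k\Pr[C(z)=1]+|E|s2^{-k}$.
\end{proof}

The second consequence concerns broadcast trees. Call a coupling \emph{$\kappa$-mixing} if it is at least $\kappa$ on the support of some connected coupling. This property is preserved when rows and columns are permuted.

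Consider a finite rooted tree with all leaves at depth $D$. Vertices at even depth have alphabet $[a]$, vertices at odd depth have alphabet $[b]$, and each edge carries a coupling. In the \emph{broadcast process}, a labeling of the vertices has probability proportional to the product of the couplings over the edges. As the marginals are uniform, this is the same as giving the root a uniform label and drawing the label of each child from the coupling on its edge, conditioned on the label of its parent.

\begin{lemma}[Circuits say little about the root]\label{lem:tree}
Suppose that all the couplings on the tree are $\kappa$-mixing. Let $H$ be a circuit of depth at most $d$ and size at most $s$ on the labels of the leaves. Put
\[
h=\lfloor D/(d+1)\rfloor,\qquad p=3(1-\kappa^8)^{\lfloor h/8\rfloor},
\]
and suppose that $p\le1/(64k)$ for an integer $k\ge1$. Then for any two labels $i,i'$ of the root,
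\[
\Pr[H=1\mid\mathrm{root}=i]-\Pr[H=1\mid\mathrm{root}=i']\le4kp\,\Pr[H=1]+s2^{-k}.
\]
\end{lemma}

\begin{proof}
We first show that along any downward path, every label leads to every label eight steps later with probability at least $\kappa^8$. Let $P'$ be a connected coupling, let $S$ be a nonempty subset of one alphabet, and let $N(S)$ be its neighborhood in the support of $P'$. Since the marginals are uniform, the density of $N(S)$ is at least the density of $S$. Equality forces $S\cup N(S)$ to be a union of components, so it holds only when $S$ is the whole alphabet. There are fewer than eight possible densities. So if we start from one label and follow the connected supports, we reach every label after eight steps. Each such step has probability at least $\kappa$.

We now run the process from all labels at once. Give each edge of the tree a random map from the alphabet of the parent to the alphabet of the child. The image of each label is drawn from the corresponding conditional distribution, and all these choices are independent. A label at a vertex $w$ then determines labels at all descendants of $w$, with the correct joint distribution.

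Let $j$ be a descendant of $w$ at distance at least $h$. Condition on all the labels that descend from a label $t$ at $w$. This exposes one entry of the map on each edge below $w$. Now follow another label $t'$ along the path from $w$ to $j$. Until it meets the trajectory of $t$, it uses only unexposed entries, so it moves as the unconditioned Markov chain. After they meet, the two trajectories agree. By the first paragraph, they fail to meet with probability at most $(1-\kappa^8)^{\lfloor h/8\rfloor}$. There are at most three choices of $t'$. So the label of $j$ depends on the label of $w$ with conditional probability at most $p$. It follows that the maps between any two levels at distance at least $h$ form a $p$-sparse projection.

Cut the bottom $dh$ levels of edges into $d$ layers of height $h$. These give $d$ independent projections. By Lemma~\ref{lem:switch}, except with probability $s2^{-k}$, they turn $H$ into a decision tree of depth $k$ on the labels at depth $D-dh\ge h$. Fix such projections, and condition on the labels at depth $D-dh$ that descend from the root label $i$. The decision tree reads at most $k$ of these labels. With probability at least $1-kp$ none of them depends on the root, and then $i'$ gives the same output as $i$. Hence the probability that $H$ accepts from $i$ and rejects from $i'$ is at most $kp\Pr[H=1\mid\mathrm{root}=i]+s2^{-k}$. Finally, $\Pr[H=1\mid\mathrm{root}=i]\le4\Pr[H=1]$.
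\end{proof}

\subsection{Proof of Proposition~\ref{prop:fool}}\label{sec:fool}

\begin{proof}
For $0\le\lambda\le1$, replace each $P_e$ in \eqref{eq:plant} by the coupling
\[
P_e^\lambda=(1-\lambda)P_e+\frac{\lambda}{ab},
\]
and let $F(\lambda)$ be the resulting probability that $C(z)=1$. Thus $F(0)$ and $F(1)$ are the acceptance probabilities under $\cD_f$ and $\cU$. All the couplings $P_e^\lambda$ are $\kappa$-mixing, where $\kappa$ is the minimum of $1/16$ and the positive entries of $P_0$ and $P_1$. Set
\[
k=4T,\qquad D=n^2,\qquad h=\lfloor D/(d+3)\rfloor,\qquad p=3(1-\kappa^8)^{\lfloor h/8\rfloor}.
\]
Then $k=2^{O(n)}$ and $p=2^{-\Omega(n^2)}$.

Fix $\lambda\in(0,1]$. Probabilities and expectations below refer to the joint distribution of $(g,z)$ with this parameter. For an edge $e$ and $\tau=(\alpha,\beta)\in\Pi$, put
\[
\psi_{e,\tau}(i,j)=1-ab\,P_e(\alpha(i),\beta(j)).
\]
Since $P_e$ is a coupling, we have $|\psi_{e,\tau}|\le3$, and $\psi_{e,\tau}(i,j)$ sums to zero over $i$. It also sums to zero over $\tau$.

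Write $z^{e\to\tau}$ for $z$ with $z_e$ replaced by $\tau$, and write $u_e,v_e$ for the left and right ends of $e$. Differentiating the product of the probabilities \eqref{eq:plant} gives
\[
F'(\lambda)=\sum_{e\in E}\frac1{|\Pi|}\sum_{\tau\in\Pi}\E\Big[C(z^{e\to\tau})\,\psi_{e,\tau}(g(u_e),g(v_e))\Big].
\]
Because $\psi_{e,\tau}$ sums to zero over $\tau$, we may replace $C(z^{e\to\tau})$ in this formula by
\[
H_{e,\tau}(z)=C(z^{e\to\tau})-\min_{\tau'}C(z^{e\to\tau'})=C(z^{e\to\tau})\wedge\bigvee_{\tau'}\neg C(z^{e\to\tau'}).
\]
This function does not depend on $z_e$, and it is $1$ only if $e$ is pivotal. It has a circuit of depth at most $d+2$ and size at most $2^{2T}$.

\begin{claim}\label{claim:edge}
For every edge $e$ and every $\tau\in\Pi$,
\[
\Big|\E\big[H_{e,\tau}(z)\,\psi_{e,\tau}(g(u_e),g(v_e))\big]\Big|\le12kp\,\Pr[e\text{ is pivotal}]+3\cdot2^{-2T}.
\]
\end{claim}

\begin{proof}
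Delete $e$ from $G_n$, and consider the breadth-first tree of depth $D$ rooted at $u_e$. The graph $G_n$ is regular of degree at least $2$ and has no cycle of length at most $2D$. So all leaves have depth $D$, the vertex $v_e$ is not in the tree, and every edge other than $e$ at an internal vertex is an edge of the tree.

For an edge $e'$ with end $w$, write $\pi_{e',w}$ for the permutation in $z_{e'}$ that acts on the alphabet of $w$. The joint distribution of $g$ and $(z_{e'})_{e'\ne e}$ is proportional to
\begin{equation}\label{eq:product}
\prod_{e'=uv\,\ne\,e}P^\lambda_{e'}\big(\pi_{e',u}(g(u)),\,\pi_{e',v}(g(v))\big).
\end{equation}
For a leaf $w$ with parent edge $e'$, put $X_w=\pi_{e',w}(g(w))$ and $\pi_w^\circ=\pi_{e',w}-X_w$, where we subtract modulo the size of the alphabet. For fixed $g(w)$, the map $\pi_{e',w}\mapsto(X_w,\pi_w^\circ)$ is a bijection onto the pairs that consist of a label and a permutation sending $g(w)$ to $0$.

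Condition on the following: the values of $g$ outside the internal vertices of the tree, all the permutations $\pi^\circ_w$, and all the permutations $\pi_{e',w}$ with $e'\ne e$, except those in which $w$ is a leaf and $e'$ is its parent edge. What remains random is $g$ on the internal vertices and $X_w$ on the leaves. In \eqref{eq:product}, the factors of edges outside the tree are now constant. The factor of each edge $e'$ of the tree is $P^\lambda_{e'}$ with its rows and columns permuted in a fixed way. So the remaining variables form a broadcast process with $\kappa$-mixing couplings and root label $g(u_e)$.

Under this conditioning $g(v_e)$ is fixed, and each $z_{e'}$ with $e'\ne e$ is either constant or a function of a single $X_w$. Thus $H_{e,\tau}$ is a circuit on the labels of the leaves. Let $q_i$ be its conditional probability of acceptance given $g(u_e)=i$, and let $\bar q$ be the average of the $q_i$. Since $\psi_{e,\tau}$ sums to zero over $i$, Lemma~\ref{lem:tree} gives
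\[
\Big|\frac1a\sum_iq_i\,\psi_{e,\tau}(i,g(v_e))\Big|\le3\big(\max_iq_i-\min_iq_i\big)\le12kp\,\bar q+3\cdot2^{-2T}.
\]
Now average over the conditioning. The average of $\bar q$ is $\Pr[H_{e,\tau}=1]\le\Pr[e\text{ is pivotal}]$.
\end{proof}

Given $g$, the variables $z_e$ are independent and take each value with probability at least $\lambda/144$. We apply Lemma~\ref{lem:pivot} for each $g$, average over $g$, and combine the result with Claim~\ref{claim:edge}. This gives
\[
|F'(\lambda)|\le12kp\cdot\frac{288}{\lambda}\,(64k)^d\Big(kF(\lambda)+|E|\,2^{-2T}\Big)+3|E|\,2^{-2T}.
\]
Put $\theta=2^{-3T/2}$. For large $n$ we have $12\cdot288\cdot kp\,(64k)^d\le k^{-2}$ and $4|E|2^{-2T}\le\theta/k$. Hence
\[
|F'(\lambda)|\le\frac{F(\lambda)+\theta}{k\lambda}.
\]
We integrate from $\lambda_0=2^{-2T}$ to $1$ and obtain
\[
\ln\frac{F(\lambda_0)+\theta}{F(1)+\theta}\le\frac{2T\ln2}{k}\le\ln2.
\]
The distributions with parameters $0$ and $\lambda_0$ are at total variation distance at most $|E|\lambda_0$. Therefore, for large $n$,
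\[
F(0)\le2F(1)+\theta+|E|\,2^{-2T}\le2F(1)+2^{-T}.\qedhere
\]
\end{proof}

\appendix

\section{A switching lemma for sparse projections}\label{app:switch}

This appendix proves Lemma~\ref{lem:switch}. The argument is Razborov's encoding proof \cite{Raz95}, phrased as a randomized search for a witness as in \cite{Lyu22}.

\begin{lemma}\label{lem:onestep}
Let $F$ be a conjunction of constraints, each of which depends on at most $k$ old variables. Let $\omega$ be a $p$-sparse projection with $p\le1/(64k)$. With probability at least $1-2^{-k}$, the function $F\circ\omega$ has a decision tree of depth at most $k$.
\end{lemma}

\begin{proof}
Order the constraints, and order the variables inside each constraint. Given $\omega$, build a decision tree as follows. If the answers so far force every constraint to be true, output $1$. Otherwise take the first constraint that is not forced to be true, and query every unqueried $y_i$ for which this constraint contains a live variable of $J_i$. The value of the constraint is now determined. If it is false, output $0$. If it is true, repeat.

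Suppose that some path of this tree makes exactly $t$ queries. It gives constraints $F_1,\dots,F_r$, disjoint nonempty sets $S_1,\dots,S_r$ of queried blocks with total size $t$, and answers $\beta_1,\dots,\beta_r$ on these sets. As $F_h$ was not forced to be true, there is an assignment $\alpha_h$ on $S_h$ which falsifies it together with $\beta_1,\dots,\beta_{h-1}$.

A \emph{script} of length $t$ is a sequence of $t$ instructions. Each instruction consists of a position in a constraint, one of at most four values, and a flag that marks the end of a round. There are at most $(8k)^t$ scripts. We run a script on an assignment $y$ to the new variables as follows. In each round, find the first constraint violated by the image of the current assignment under $\omega$. Each instruction of the round names a variable of this constraint. We require this variable to be live and to lie in a block that has not been named before. At the end of the round, set the new variables of the named blocks to the values in the instructions. The run \emph{succeeds} if all $t$ instructions can be carried out.

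Fix $y$ and a script. Expose $\omega_i(y_i)$ for every $i$, and expose all of $\omega_i$ just after block $i$ is named. The variable named by the next instruction is determined by what has been exposed. If its block has not been named before, then by independence and sparsity it is live with conditional probability at most $p$. So the run succeeds with probability at most $p^t$ over $\omega$.

Now fix an $\omega$ for which there is a path as above, and choose $y$ uniformly. With probability at least $4^{-t}$, it agrees with $\alpha_1,\dots,\alpha_r$. In that case, consider the script whose $h$-th round names one live variable of $F_h$ in each block of $S_h$ and supplies the values $\beta_h$. At the start of round $h$, the current assignment agrees with $\beta_1,\dots,\beta_{h-1}$ and with $\alpha_h$. So all constraints before $F_h$ hold and $F_h$ is violated. Thus this script succeeds.

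It follows that the tree has a path with exactly $t$ queries with probability at most $4^t(8k)^tp^t\le2^{-t}$. Summing over $t>k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
We claim that, barring a failure of Lemma~\ref{lem:onestep}, every gate of height at most $h$ has a decision tree of depth at most $k$ after $h$ projections. This is clear for input gates. Negations do not change the depth of a decision tree. Projections do not increase it, since each old variable is a function of one new variable. An AND of decision trees of depth $k$ is a conjunction of constraints on at most $k$ variables, one for each rejecting path. So Lemma~\ref{lem:onestep} applies to each AND gate of height $h$ and the projection $\omega^h$. OR gates are handled by negation. A union bound over the gates finishes the proof.
\end{proof}

\section{Graphs of large girth}\label{app:girth}

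We use the method of Margulis \cite{Mar82}. We work modulo a power of $2$, so that a uniform vertex can be sampled exactly.

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
By a theorem of Sanov \cite{San47}, the matrices
\[
Y=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
freely generate a free subgroup of $\mathrm{SL}_2(\mathbb Z)$. Read $x\in\bits^n$ as an integer with $0\le x<2^n$, and put
\[
M_x=Y^xZY^{-x}=\begin{pmatrix}1+4x&-8x^2\\2&1-4x\end{pmatrix}.
\]
In each row of $M_x$ and of $M_x^{-1}$, the absolute values of the entries sum to at most $2^{2n+4}$.

Let $t=2n^2(2n+4)+2$, and let $\Gamma$ be the group of matrices in $\mathrm{SL}_2(\mathbb Z/2^t\mathbb Z)$ that are congruent to the identity modulo $2$. An element of $\Gamma$ is specified by an arbitrary odd upper left entry and two arbitrary even off-diagonal entries. This identifies $\Gamma$ with $\bits^m$, where $m=3(t-1)$. Define $\mu_x(r)=rM_x$ for $r\in\Gamma$.

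A cycle of length $2\ell\le2n^2$ in $G_n$, where $\ell=1$ means a pair of parallel edges, gives a relation
\[
M_{x_1}M_{x_2}^{-1}\cdots M_{x_{2\ell-1}}M_{x_{2\ell}}^{-1}\equiv I\pmod{2^t}
\]
in which consecutive indices are distinct. Over the integers, the left side is
\[
Y^{x_1}ZY^{x_2-x_1}Z^{-1}Y^{x_3-x_2}\cdots Z^{-1}Y^{-x_{2\ell}}.
\]
This is a nonempty reduced word, so it is not the identity. Its entries have absolute value at most $2^{t-2}$, so it is not congruent to the identity modulo $2^t$ either. This contradiction proves the lemma.
\end{proof}

\end{document}
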